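# Horizontal E-sections on curves come from E-functions

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 11J91, 34M03, 14H40.

**Abstract.** Gasbarri extended the Siegel–Shidlovskii theorem to horizontal $E$-sections of connections on curves over number fields. We determine all these sections. A transcendental one exists only if its base points and its essential singularities, suitably weighted, differ by a torsion point of the Jacobian. It is then a combination of rational sections whose coefficients are $E$-functions of a root of a rational function. It follows, with no density hypothesis, that every algebraic relation between its values at a regular algebraic point other than the base points lifts to a functional relation. The main tool is a defect relation for the values of horizontal sections of arbitrary order of growth. We give an application to connections with the same monodromy.

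## 1 Introduction

Let $K$ be a number field of degree $d$, let $X$ be a smooth projective geometrically connected curve over $K$, and let $(E,\nabla)$ be a vector bundle on $X$ with a meromorphic connection. Which algebraic relations hold between the coordinates of a horizontal section at an algebraic point?

On the projective line the answer is known for $E$-functions. We use Siegel's definition. An $E$-function is a series $\sum a_iz^i/i!$ with algebraic coefficients which satisfies a linear differential equation over $\overline{\mathbb Q}(z)$, and for which the conjugates and the common denominator of $a_0,\dots,a_i$ are bounded by $i!^{o(1)}$. The following refinement of the Siegel–Shidlovskii theorem is due to Beukers [Beu] under geometric bounds, and to André [A2] in general.

**1.1 Theorem.** *Let $F_1,\dots,F_k$ be $E$-functions, linearly independent over $\overline{\mathbb Q}(z)$, which form a solution of $Y'=AY$ with $A\in M_k(\overline{\mathbb Q}(z))$. Their values at a non-zero algebraic number which is not a pole of $A$ are linearly independent over $\overline{\mathbb Q}$.*

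Adamczewski and Faverjon [AF] have recently given a new treatment of this theory, including measures of algebraic independence.

For arbitrary curves Gasbarri [Ga] introduced $E$-sections. We use a slightly wider definition. For an embedding $\sigma:K\to\mathbb C$, a horizontal section $f$ on $X_\sigma$ is *global* if it is single valued and holomorphic outside a finite set. If $z$ is a local parameter at $x$, put
$$\rho_x(f)=\limsup_{\epsilon\to0}\frac{\log^+\log^+\max_{|z|=\epsilon}\|f\|}{\log(1/\epsilon)},\qquad \rho(f)=\sum_x\rho_x(f).$$
A series $\sum a_iz^i\in K((z))$ is *of type $\alpha$* if it has positive radius of convergence at every archimedean place and
$$\sum_{v\nmid\infty}\log^+\max_{0\le i\le n}\big(|a_i|_v\,|i!|_v^\alpha\big)=o(n\log n).$$
A formal section, always allowed to have a pole, is of type $\alpha$ if its coordinates are.

**1.2 Definition.** Let $\alpha>0$, let $P=\sum e_jp_j\neq0$ be an effective divisor with $p_j\in X(K)$, and let $S$ be a non-empty set of embeddings of $K$. A *horizontal $E$-section $f$ of type $\alpha$ with respect to $P$* consists of:

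(a) for each $j$, a formal horizontal section $f_j$ at $p_j$, defined over $K$ and of type $\alpha/e_j$;

(b) for each $\sigma\in S$, a global horizontal section $f_\sigma$ which is meromorphic at each $p_j$ with expansion $\sigma(f_j)$.

With the convention $1/0=\infty$, we require
$$\frac1d\sum_{\sigma\in S}\frac{\deg P}{\rho(f_\sigma)}\ \ge\ \alpha. \tag{1}$$
We call $f$ *transcendental* if it is not a rational section.

The horizontal $E$-sections of [Ga] are a special case, with $P$ reduced (Remark 2.2). The main theorem of that paper [Ga, 7.1] says that if such a section has Zariski dense image, then its coordinates are algebraically independent at every algebraic point outside $P$ and the poles of $\nabla$.

**1.3 Example.** Let $D$ be an effective $\mathbb Q$-divisor disjoint from $P$. Suppose that $\operatorname{div}\phi=n(P/\alpha-D)$ for some $\phi\in K(X)$ and some integer $n\ge1$. Let $F_i\in K[[t]]$ be such that the $F_i(z^n)$ are $E$-functions, and let $s_i$ be rational sections of $E$. If
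$$f=\sum_{i=1}^kF_i(\phi)\,s_i \tag{2}$$
is horizontal, then it is an $E$-section, with $S$ the set of all embeddings. Indeed (a) follows from Lemma 2.1, and $\rho(f_\sigma)\le\deg D=\deg P/\alpha$.

Condition (1) involves only degrees. It does not ask for a linear equivalence, and it allows the essential singularities to vary with $\sigma$. Nevertheless there are no other examples.

**1.4 Theorem.** *Let $f$ be a transcendental horizontal $E$-section of type $\alpha$ with respect to $P$. Then:*

*(i) $S$ is the set of all embeddings, and $\alpha$ is rational.*

*(ii) There is an effective $\mathbb Q$-divisor $D$ on $X$, of degree $\deg P/\alpha$, such that $\sum_x\rho_x(f_\sigma)\,x=\sigma(D)$ for all $\sigma$.*

*(iii) There are $n\ge1$ and $\phi\in K(X)$ with $\operatorname{div}\phi=n(P/\alpha-D)$.*

*(iv) The section $f$ has the form (2).*

Together with Theorem 1.1, this removes the density hypothesis from Gasbarri's theorem and gives all the relations.

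**1.5 Corollary.** *Let $f$ be a horizontal $E$-section, and view $K$ inside $\mathbb C$ by some $\sigma\in S$. Let $q\in X(\overline{\mathbb Q})$ be neither a point of $P$ nor a pole of $\nabla$. Let $h=(h_1,\dots,h_m)$ be the coordinates of $f_\sigma$ in an algebraic frame of $E$ at $q$.*

*Every polynomial over $\overline{\mathbb Q}$ of degree at most $k$ (resp. homogeneous of degree $k$) which vanishes at $h(q)$ is the value at $q$ of a polynomial of the same kind over $\mathcal O_{X_{\overline{\mathbb Q}},q}$ which vanishes at $h$. In particular*
$$\operatorname{trdeg}_{\overline{\mathbb Q}}\overline{\mathbb Q}(h(q))=\operatorname{trdeg}_{\overline{\mathbb Q}(X)}\overline{\mathbb Q}(X)(h).$$

A case singled out in [Ga, 6.2 (e)] is that of a section of order $\rho$ with rational values at $\rho$ regular points. Here only exponentials occur.

**1.6 Corollary.** *In Theorem 1.4, suppose that $\alpha=1$, that $P$ is reduced, and that $\nabla$ has no pole on $P$. Let $\psi^n=\phi$. Then $f$ is a finite sum $\sum_\lambda e^{\lambda\psi}s_\lambda$, where $\lambda\in\overline K$ and the $s_\lambda$ are sections of $E$ over $\overline K(X)(\psi)$.*

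The proofs rest on an inequality which assumes nothing like (1), and so applies to every order of growth. Its general form is Theorem 4.1.

**1.7 Theorem.** *Let $K\subset\mathbb C$, let $E$ have rank $m$, and let $f$ be a global horizontal section whose coordinates are linearly independent over $K(X)$. For $q\in X(K)$ not a pole of $\nabla$, let $r_q$ be the dimension of the $K$-span of the coordinates of $f(q)$. Then*
$$\sum_q\Big(\frac1{r_q}-\frac1m\Big)\ \le\ d\,\rho(f)\Big(1-\frac1m\Big).$$

The terms with $r_q=1$ give the Schneider–Lang bound $d\rho(f)$ for the number of such points; compare [Ga, §1], and [Ga1], [He] for non-linear equations. If that bound is attained, then $r_q=m$ at all the other points, which is a statement of Siegel–Shidlovskii type. In every case at most $(m-1)^2d\rho(f)$ points have $r_q<m$.

Equality holds for $K=\mathbb Q$ and $f=(1,e^g,\dots,e^{(m-1)g})$ with $g=z(z-1)\cdots(z-\rho+1)$. We do not know whether the factor $d$ can be removed, nor whether the weights for $1<r_q<m$ are optimal.

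The method has several sources. Theorem 1.7 is proved with Laurent's interpolation determinants, which Bertrand [Be] brought into Siegel–Shidlovskii theory. As in Herblot [He], we differentiate at different speeds at different points. The same determinant controls the singularities of an $E$-section. This extends André's theorem on the singularities of $E$-functions [A1], of which [AF] gives a proof by Siegel's method. To obtain the torsion in (iii), we apply the inequality to $(f(x_1),f(x_2))$ along curves in $X\times X$ which meet the diagonal many times. This use of $X\times X$ is inspired by Vojta [Vo], and the argument with disjoint divisors in Lemma 6.2 is related to one of Totaro [To].

Section 2 deals with denominators and §3 with a zero lemma. The defect relation is proved in §4. In §5 we show that the growth of an $E$-section is independent of $\sigma$, and in §6 we prove the torsion. Section 7 completes the proofs.

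**1.8 An application.** The torsion condition decides a rigidity question for connections of any rank. Slopes are recalled in §3; a pole of order two has slope at most one.

**Theorem.** *Let $X$ be defined over $\mathbb Q$ and let $p\ne x$ be in $X(\mathbb Q)$. Consider the connections over $\mathbb Q$ with no pole at $p$, slope at most one at $x$, and regular singularities elsewhere. The following are equivalent:*

*(a) The class of $p-x$ has infinite order in the Jacobian.*

*(b) For any two such connections, every $\mathbb Q$-linear isomorphism between their fibres at $p$ which commutes with monodromy extends to a horizontal isomorphism over $\mathbb Q(X)$.*

*Proof:* The isomorphism of fibres extends to a global horizontal section $f$ of the Hom bundle, with $\rho(f)=\rho_x(f)\le1$. By Lemma 2.1 (d) it is an $E$-section of type 1 with respect to $p$. If it is transcendental, Theorem 1.4 gives $D=x$ and shows that $p-x$ is torsion.

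Conversely, let $\operatorname{div}\phi=n(p-x)$, and let $\pi$ be the étale cover $\psi^n=\phi$. Multiplication by $e^\psi$ is an analytic isomorphism from $\pi_*(\mathcal O,\mathrm d)$ to $\pi_*(\mathcal O,\mathrm d-\mathrm d\psi)$ outside $x$, and it is the identity at $p$. These connections have slopes $0$ and $1$ at $x$, so (b) fails. ∎

**1.9 An explicit example.** On $y^2+y=x^3$ the point $p=(0,0)$ has order three. The function $\sum y^i/(3i)!$ is holomorphic on the affine curve and satisfies a linear differential equation over its function field. It has type 1 at $p$ and order 1 at infinity. On $y^2+y=x^3-x$ the point $(0,0)$ has infinite order. By Theorem 1.4, applied to a vector of derivatives, every function on this second curve with the same four properties is a polynomial in $x$ and $y$.

## 2 Formal germs at the finite places

Absolute values extend the usual ones of $\mathbb Q$. In every sum over places, $v$ has weight $[K_v:\mathbb Q_v]/d$, so each complex embedding has weight $1/d$. Local parameters at rational points are taken in $K(X)$.

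For $v\mid p$, put $\pi_{v,n}=p^{1/(p-1)}$ if $p\le n$, and $\pi_{v,n}=1$ otherwise. Mertens' theorem gives
$$\sum_{v\nmid\infty}\log\pi_{v,n}=\log n+O(1). \tag{3}$$
For $i,p\le n$ we have $|i!|_v^{-1}\le\pi_{v,n}^i\le pn\,|i!|_v^{-1}$, and $\sum_{p\le n}\log(pn)=O(n)$. So the condition at the finite places in the definition of type $\alpha$ is equivalent to the existence of numbers $B_{v,n}\ge1$ with
$$|a_i|_v\le B_{v,n}\,\pi_{v,n}^{\alpha i}\quad(0\le i\le n),\qquad\sum_{v\nmid\infty}\log B_{v,n}=o(n\log n). \tag{4}$$
A series is *holonomic* if it satisfies a non-trivial linear differential equation over $K(z)$, or equivalently over $K(X)$.

**2.1 Lemma.** *(a) The series of type $\alpha$ form a differential ring which contains the algebraic Laurent series.*

*(b) If $h$ has type $\alpha$ and $u\in K[[t]]$ is algebraic of order $e\ge1$, then $h(u(t))$ has type $\alpha/e$.*

*(c) If $\sum a_iz^i$ has type $\alpha$, then $\sum a_{ei}t^i$ has type $e\alpha$.*

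*(d) A formal horizontal section over $K$, at a point which is not a pole, has type 1.*

*(e) If $\sum a_iz^i$ is holonomic, then $\sum_v\log^+\max_{i\le n}|a_i|_v=O(n\log n)$, the sum being over all places.*

*Proof:* By Eisenstein's theorem, the $i$-th coefficient of an algebraic power series is bounded by $C_v^{i+1}$, with $C_v=1$ for almost all $v$. By (3), replacing $\pi_{v,n}$ with $\pi_{v,en}$ in (4) changes $\sum\log B_{v,n}$ by $O(n)$. Now (a) and (c) follow from (4). So does (b), since the coefficient of $t^l$ in $h(u(t))$ involves only the $a_i$ with $i\le l/e$.

For (d), Eisenstein's theorem lets us rescale $z$ so that the matrix of the system has integral coefficients. If the initial value is integral, differentiating the system shows that all the $i!\,a_i$ are integral.

In (e), for large $i$, the coefficient $a_i$ is a linear combination of a fixed number of preceding ones, with coefficients given by fixed rational functions of $i$. These coefficients have logarithmic height $O(\log i)$, and we sum over $i\le n$. ∎

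In particular the type of a section depends neither on the rational frame nor on the local parameter.

**2.2 Remark.** An $LG$-germ of type $\alpha$ in the sense of [Ga, 5.1] has type $\alpha$ in ours, even with $O(n)$ in place of $o(n\log n)$.

The order of growth in [Ga] is defined by the exhaustion attached to a divisor $\sum n_xx$, of degree $b$ say. We normalize it so that $e^z$ has order one, as it has there. The level set of parameter $r$ lies at distance about $r^{-b/n_x}$ from $x$. By the usual comparison between the characteristic function and the maximum modulus, that order is $\max_xb\rho_x(f)/n_x$, which is at least $\rho(f)$. The definition [Ga, 6.1] requires it to equal $|S|\deg P/(d\alpha)$ for $\sigma\in S$, and this implies (1).

## 3 Connections and a zero lemma at several points

We work with the differential module $M$ over $K(X)$ formed by the rational sections of $E^\vee$. Let $m$ be its rank. After a basis is chosen, elements $\mu\in M$ are rows, horizontal sections $f$ are columns, and $\mu f$ is their pairing.

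We recall the Levelt–Turrittin theorem [Le]. Let $z$ be a local parameter at $x$. For a suitable $e$, and $w=z^{1/e}$, there is a decomposition
$$M\otimes\overline K((w))=\bigoplus_\omega U_\omega\otimes_{\overline K}\overline K((w)). \tag{5}$$
Here the $\omega\in\overline K[w^{-1}]$ are distinct modulo $\mathbb Z$, and $U_\omega$ is the generalized kernel of $w\frac{\mathrm d}{\mathrm dw}-\omega$. Submodules decompose in the same way. Hence *every differential submodule is spanned by a $\overline K$-subspace of $\bigoplus U_\omega$*.

The *slope* $\kappa_x(M)$ is the largest order of pole of an $\omega$, divided by $e$. A global horizontal section has $\rho_x\le\kappa_x(M)$, by Gronwall's lemma, and it is meromorphic at $x$ if $\kappa_x(M)=0$. We call $M$ *trivial at $x$* if it has $m$ independent horizontal sections over $\overline K((z))$. All local analytic horizontal sections are then meromorphic at $x$.

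A *formal condition* at $q\in X(K)$ is an $m\times r_q$ matrix $T_q$ over $K[[z]]$, of rank $r_q$, whose columns span a $\nabla$-stable subspace over $K((z))$. Fix a finite set $Q^+\subset X(K)$, with formal conditions $T_q$ and real weights $y_q>0$. For a non-zero differential submodule $M'\subset M$, let $r_q(M')$ be the dimension of the $K((z))$-span of $M'T_q$. Put
$$\xi(M')=\frac1{\operatorname{rk}M'}\sum_{q\in Q^+}r_q(M')\,y_q,\qquad\xi=\xi(M).$$
We assume $\xi>0$. The data are *semistable* if $\xi(M')\ge\xi$ for all $M'$.

Choose a non-constant $t\in K(X)$ whose polar divisor $H$ avoids $Q^+$. Let $\delta=\deg H$, and let $b_1,\dots,b_\delta$ be a $K[t]$-basis of $\mathcal O(X\setminus H)$. Let $N$ be a large integer and $c$ a fixed integer. Put $n_q=\lceil y_qN\rceil$ and $\nu=\lfloor\xi N/\delta\rfloor-c$. Let $V$ be the space of rows whose entries are $K$-linear combinations of the $t^jb_i$ with $0\le j<\nu$. Consider
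$$ev:V\longrightarrow J=\bigoplus_{q\in Q^+}\big(K[z]/z^{n_q}\big)^{r_q},\qquad\mu\longmapsto(\mu T_q)_q.$$
Both spaces have dimension $m\xi N+O(1)$.

The next statement is a version for curves of the multiplicity estimates of [BB] and [Be]; see also [Ga, §3].

**3.1 Theorem.** *If the data are semistable and $c$ is large enough, then $ev$ is injective for all large $N$.*

*Proof:* The constants $C$ below are independent of $N$, $c$ and $\mu$. Let $\mu\ne0$ be in the kernel. Let $M'$ be the differential submodule it generates, and $m'$ its rank. The derivatives $\mu_i=\nabla_{\mathrm d/\mathrm dt}^i\mu$ with $i<m'$ form a basis of $M'$. Each coordinate of the non-zero vector $\mu_0\wedge\dots\wedge\mu_{m'-1}$ is a rational function with at most $m'\nu\delta+C$ poles.

Fix $q\in Q^+$. Since the span of $T_q$ is stable, $\mu_iT_q=O(z^{n_q-C})$. So $\mu_i$ lies within $O(z^{n_q-C})$ of the formal submodule $M_q=\{\mu':\mu'T_q=0\}$.

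Expand $\mu_i$ in powers of $w$, with coefficients in the space $\bigoplus U_\omega$ of (5). The submodules $M'$ and $M_q$ correspond to subspaces $U'$ and $U_q$, and $U'\cap U_q$ has codimension $r_q(M')$ in $U'$. All the coefficients of $\mu_i$ lie in $U'$. Those of $z$-order less than $n_q-C$ lie in $U'\cap U_q$. Moreover $\mu_i=O(z^{-C})$. Therefore the wedge product has order at least $r_q(M')n_q-C$ at $q$.

Comparing zeros and poles gives $m'\xi(M')N\le m'\nu\delta+C\le m'\xi N-c+C$. For $c>C$ this contradicts semistability. ∎

## 4 The defect relation

A horizontal section $f$ is *free* if $\mu f\ne0$ for every non-zero $\mu\in M$. In this section we fix:

- a non-empty set $S$ of embeddings, and a free global horizontal section $f_\sigma$ for each $\sigma\in S$;
- a finite non-empty set $Q\subset X(K)$;
- for each $q\in Q$, a $K$-space $W_q$, of dimension $r_q$, of formal horizontal sections of type $\alpha_q>0$.

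We assume that every $f_\sigma$ is meromorphic at every $q\in Q$, with expansion in $W_q\otimes_\sigma\mathbb C$.

**4.1 Theorem.** *Put $\Theta=\frac1d\sum_{\sigma\in S}1/\rho(f_\sigma)$. Then*
$$\sum_{q\in Q}\frac1{\alpha_q}\Big(\frac1{r_q}-\frac1m\Big)\le\frac1\Theta\Big(1-\frac1m\Big).$$

Theorem 1.7 follows by taking one embedding and $\alpha_q=1$. For $W_q$ one takes the formal horizontal sections whose value lies in the smallest $K$-rational subspace of the fibre containing $f(q)$.

We prove a more flexible statement, which is needed again in §5. For $q\in Q$, let $T_q$ be the matrix of a basis of $W_q$, multiplied by a power of $z$ which clears the poles. Choose weights $y_q>0$. We allow one more point $x_0\in X(K)\setminus Q$, with a weight $y_0$ and a formal condition $T_0$ which has $r_0$ columns and holonomic entries. Put $Q^+=Q\cup\{x_0\}$ and $n_0=\lceil y_0N\rceil$. If there is no extra point, $Q^+=Q$ and $y_0=0$. Write
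$$y=\sum_{q\in Q}y_q,\qquad u=y-\xi.$$

Let $\Sigma\subset X\setminus Q$ be a non-empty finite closed set which contains $x_0$ and all the poles of the connection matrix outside $Q$. For $\sigma\in S$ and each complex point $x$ of $\Sigma_\sigma$, choose $\rho_{x,\sigma}>\rho_x(f_\sigma)$. Put
$$\rho_\sigma=\sum_x\rho_{x,\sigma},\qquad\epsilon_x=N^{-1/\rho_{x,\sigma}}.$$
Then $\|f_\sigma\|\le e^{O(N)}$ on the annulus $\epsilon_x/2\le|z|\le2\epsilon_x$ around $x$.

We call $\lambda_\sigma\ge0$ *admissible* if the following holds on a fixed small disc around $x_0$. Every holomorphic row $\mu$ bounded by 1, with $\mu T_0\equiv0\bmod z^{n_0}$, satisfies
$$|\mu f_\sigma|\le e^{O(N)}|z|^{\lambda_\sigma n_0}\quad\text{on }|z|=\epsilon_{x_0},$$
uniformly in $\mu$. The value $0$ is always admissible.

**4.2 Proposition.** *Suppose that the data are semistable and the $\lambda_\sigma$ admissible. There is a constant $C_0$, depending only on $T_0$, such that for $0\le\gamma\le y$*
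$$\frac1d\sum_{\sigma\in S}\frac{2\gamma(u+\lambda_\sigma y_0)-(1-\frac1m)\gamma^2}{\rho_\sigma}\ \le\ \sum_{q\in Q}\alpha_qr_q\Big(1-\frac{r_q}m\Big)y_q^2+C_0y_0^2. \tag{6}$$

*Proof of Theorem 4.1:* Take no extra point, and take $y_q=1/(\alpha_qr_q)$. The sum to be bounded is then $u$. Choose $M'$, of rank $m'$, with $\xi(M')$ minimal, and restrict the $f_\sigma$ and the $W_q$ to $M'$. With the same weights, the restricted data are semistable.

The restricted sections are free, and their local orders are no larger. The restriction of $W_q$ has dimension $r_q'=r_q(M')$, because horizontal sections independent over $K$ are independent over $K((z))$. Freeness gives $1\le r'_q\le r_q$. Thus
$$u\le u':=\sum_q\Big(1-\frac{r_q'}{m'}\Big)y_q\le\Big(1-\frac1{m'}\Big)y.$$
We may assume $u'>0$, so that $m'>1$. Apply (6) to $M'$ with $\gamma=u'/(1-1/m')$. Since $\alpha_qr'_qy_q\le1$, the right side is at most $u'$. Letting the $\rho_{x,\sigma}$ decrease to the local orders, we get $\Theta u'\le1-1/m'\le1-1/m$. ∎

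*Proof of Proposition 4.2:* Choose $t$ with no pole on $Q\cup\Sigma$. Give $V$ and $J$ their monomial bases, which we declare orthonormal at the archimedean places. Let $\Delta$ be the vector of maximal minors of $ev$. By Theorem 3.1 and the product formula,
$$\sum_v\log\|\Delta\|_v\ge0. \tag{7}$$
Let $h_v$ be the largest $\log^+|\cdot|_v$ of a coefficient of $T_0$ of degree less than $n_0$. Lemma 2.1 (e) gives a constant $C_0$ with
$$r_0n_0\sum_vh_v\le\big(\tfrac12C_0y_0^2+o(1)\big)N^2\log N. \tag{8}$$

*Step 1: finite places.* Factor $ev$ as the Taylor expansion $V\to\bigoplus_q(K[z]/z^{n_q})^m$, followed by multiplication by the $T_q$, and apply the Cauchy–Binet formula. By Eisenstein's theorem the minors of the first map are bounded by $C_v^{N^2}$, with $C_v=1$ for almost all $v$.

The second map is block diagonal. In the block of $q$, an entry from degree $i$ to degree $k$ is a coefficient of $z^{k-i}$ in $T_q$. Each non-zero term of one of our minors uses $r_qn_q-O(1)$ entries of this block. Each $k$ occurs at most $r_q$ times, and each $i$ at most $m$ times. Therefore
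$$\sum(k-i)\le\frac{r_qn_q^2}2-\frac{(r_qn_q)^2}{2m}+O(N).$$
We use (3) and (4) at the points of $Q$, and the bound $e^{h_v}$ at $x_0$. This gives
$$\sum_{v\nmid\infty}\big(\log\|\Delta\|_v-r_0n_0h_v\big)\le\Big(\frac12\sum_{q\in Q}\alpha_qr_q\big(1-\tfrac{r_q}m\big)y_q^2+o(1)\Big)N^2\log N. \tag{9}$$

*Step 2: reduction at an embedding $\sigma$.* Divide the components of $ev$ at $x_0$ by $e^{h_\sigma}$. The resulting map has norm $e^{O(N)}$. By Hadamard's inequality,
$$\log\|\Delta\|_\sigma\le r_0n_0h_\sigma+O(N^2). \tag{10}$$
This is the bound we use for $\sigma\notin S$.

Now let $\sigma\in S$, and drop it from the notation. Change the basis of each $W_q\otimes\mathbb C$ so that its first vector is $f$. This changes $\|\Delta\|$ by a factor $e^{O(N)}$. Let $V_1\subset V\otimes\mathbb C$ be the subspace on which all components of $ev$ vanish, except possibly those given by the first columns of the $T_q$ for $q\in Q$. As $ev$ is injective, $\dim V_1=yN+O(1)$, and $\mu\mapsto\mu f$ is injective on $V_1$.

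List the points of $\sum_{q\in Q}n_qq$ with multiplicity, and let $Z_k$ be the sum of the first $k$. Requiring the remaining components to vanish on $Z_k$ imposes at most $k$ conditions. So $V_1$ has a complete flag $(\mathcal F_i)$, with $\dim\mathcal F_i=i$, such that
$$\operatorname{div}(\mu f)\ge Z_{\dim V_1-i}-\nu H-B\quad\text{on }X\setminus\Sigma,\qquad\text{for }\mu\in\mathcal F_i. \tag{11}$$
Here $B$ is a fixed divisor supported on $Q\cup H$.

Choose $L=\gamma N+O(1)$ with $0\le L\le\dim V_1$. For an orthonormal basis $\mu_1,\dots,\mu_L$ of $\mathcal F_L$, Hadamard's inequality gives
$$\log\|\Delta\|_\sigma\le r_0n_0h_\sigma+\log\|ev(\mu_1)\wedge\dots\wedge ev(\mu_L)\|+O(N^2). \tag{12}$$

We estimate this wedge product through a second norm. Put $c_{x_0}=\lambda n_0$, and $c_x=0$ for the other $x\in\Sigma$. On $\mathcal F_L$ consider the norm
$$\max_{x\in\Sigma}\ \epsilon_x^{-c_x}\max_{|z|=\epsilon_x}|\mu f|.$$
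By John's theorem it agrees, within a factor $O(N)$, with a hermitian norm $\|\cdot\|'$.

*Step 3: comparison of the norms.* Let $\Lambda_x=\mathbb C[[z]]^m$ for $x\ne x_0$. Let $\Lambda_{x_0}$ be the module of rows over $\mathbb C[[z]]$ with $\mu T_0\equiv0\bmod z^{n_0}$. These modules are free of rank $m$ and contain the expansions of the elements of $\mathcal F_L$.

For $0\le j\le L$, put $j_x=\lfloor j\rho_x/\rho\rfloor$. Requiring $\mu\in z^{j_x}\Lambda_x$ for all $x\in\Sigma$ imposes at most $mj$ conditions. When they hold, $z^{-j_x}\mu$ is bounded by $e^{O(N)}\|\mu\|$ on a fixed disc around $x$. Also $\epsilon_x^{j_x}=N^{-j/\rho+O(1)}$. The bound on $f$ and the admissibility of $\lambda$ then give $\|\mu\|'\le e^{O(N)}N^{-j/\rho}\|\mu\|$. We can therefore choose the orthonormal basis in (12) so that
$$\|\mu_i\|'\le e^{O(N)}N^{-i/(m\rho)}. \tag{13}$$

*Step 4: a Schwarz lemma.* Let $\mu\in\mathcal F_i$ with $i\le L$. The divisor $\mathcal D$ on the right of (11) has degree $b=uN-i+O(1)$. Put
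$$b_x=(b+\lambda n_0)\rho_x/\rho-c_x.$$
The real divisor $\mathcal D-\sum b_xx$ has degree zero, support in a fixed finite set, and coefficients $O(N)$. A linear combination of fixed Green functions gives a function $G$, harmonic outside this set, which equals $a\log|z|+O(N)$ near a point with coefficient $a$. It is $O(N)$ away from these points.

By (11), $\log|\mu f|-G$ is subharmonic on $X\setminus\Sigma$. On the circle $|z|=\epsilon_x$ around $x$ it is at most
$$\log\|\mu\|'+(b_x+c_x)\log\epsilon_x+O(N)=\log\|\mu\|'-\frac{b+\lambda n_0}\rho\log N+O(N).$$
By the maximum principle the same bound holds on fixed small circles around the points of $Q$. Cauchy's inequalities give
$$\|ev(\mu)\|\le e^{O(N)}N^{-((u+\lambda y_0)N-i)/\rho}\,\|\mu\|'. \tag{14}$$

*Step 5: conclusion.* Let $\mu_1',\dots,\mu_L'$ be orthonormal for $\|\cdot\|'$, with $\mu_i'\in\mathcal F_i$. Then $\bigwedge\mu_i=\beta\bigwedge\mu_i'$ with $|\beta|\le\prod\|\mu_i\|'$. So the wedge product in (12) has norm at most $\prod_i\|\mu_i\|'\,\|ev(\mu_i')\|$. From (13) and (14),
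$$\log\|\Delta\|_\sigma\le r_0n_0h_\sigma-\frac{2\gamma(u+\lambda_\sigma y_0)-(1-\frac1m)\gamma^2}{2\rho_\sigma}N^2\log N+O(N^2).$$
Insert this and (8)–(10) into (7), divide by $N^2\log N$, and let $N\to\infty$. ∎

## 5 Order of growth of E-sections

In this section and the next, $f$ is a transcendental horizontal $E$-section.

Definition 1.2 is stable under finite extension of $K$, if we take all the embeddings above $S$. It is also stable under pullback by a finite cover $\pi$, with $\pi^*P$ in place of $P$, by Lemma 2.1 (b). Pullback multiplies local orders and slopes by the ramification indices.

A polynomial relation over $K(X)$ holds for the coordinates of $f_j$ if and only if it holds for those of $f_\sigma$. So the coordinates generate a differential domain $R$ over $K(X)$ which is independent of $j$ and $\sigma$. Let $R_k$ be the span of the monomials of degree at most $k$. For $k\ge1$ this is a differential module of rank at least two. The column formed by a basis of $R_k$ is a free horizontal $E$-section, with the same $\alpha$, $P$, $S$ and local orders as $f$.

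**5.1 Lemma.** *(a) The field $K(X)$ is algebraically closed in $\operatorname{Frac}R$. Hence $R$ remains a domain after any extension of the field $K(X)$, and the formation of $R_k$ commutes with finite extensions of $K$ and with finite covers.*

*(b) All the $\rho(f_\sigma)$ are positive, and (1) is an equality.*

*Proof:* An element of $\operatorname{Frac}R$ which is algebraic over $K(X)$ gives a single valued algebraic function on $X_\sigma$, hence a rational one. Its expansion at $p_1$ has coefficients in $K$, so it lies in $K(X)$. Thus $\operatorname{Frac}R$ is a regular extension of $K(X)$, which gives the rest of (a).

For (b), apply Theorem 4.1 to $R_1$, with $Q=\{p_j\}$, $r_{p_j}=1$ and $\alpha_{p_j}=\alpha/e_j$. We get $\Theta\deg P\le\alpha$, the inequality opposite to (1). ∎

**5.2 Theorem.** *Let $x$ be an algebraic point outside $P$, made rational by extending $K$, and let $\kappa=\kappa_x(R_1)$. Then $\rho_x(f_\sigma)=\kappa$ for every $\sigma\in S$. If $\kappa=0$, then $R_1$ is trivial at $x$.*

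The irregular case needs a local estimate, which we prove after the theorem.

**5.3 Lemma.** *In the setting of Proposition 4.2, suppose that the system at $x_0$ is $z^{\kappa+1}Y'=A(z)Y$, where $\kappa\ge1$ is an integer and $A$ is regular at $x_0$. Suppose that $A(0)=\operatorname{diag}(A_1,0)$, with $A_1$ invertible of size $m-r_0$. Then there is a holonomic formal condition $T_0$ with $r_0$ columns such that*
$$\lambda_\sigma=\max(0,\,1-\rho_{x_0,\sigma}/\kappa)$$
*is admissible for all $y_0\in(0,1)$ and all $\rho_{x_0,\sigma}>\rho_{x_0}(f_\sigma)$.*

*Proof of Theorem 5.2:* Take $M=R_k$, of rank $m$. Take $Q=\{p_j\}$, with $r_{p_j}=1$ and $y_{p_j}=e_j/\alpha$, so that $y=\deg P/\alpha$. Take $x_0=x$, with a holonomic formal condition $T_0$. For a proper submodule $M'$ and small $y_0$ we have
$$\xi(M')\ge\frac y{m-1}\ge\frac{y+r_0y_0}m=\xi,$$
so the data are semistable.

By Lemma 5.1 (b), the positive numbers $\theta_\sigma=y/(d\rho(f_\sigma))$ have sum 1. Apply (6) with $\gamma=y$, and let all the chosen orders decrease to the true ones. Suppose that the admissible numbers tend to limits $\lambda_\sigma^*$ independent of $y_0$. Since $u=(1-1/m)y-r_0y_0/m$, the terms without $y_0$ cancel, and we are left with
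$$2y_0\Big(\sum_\sigma\theta_\sigma\lambda^*_\sigma-\frac{r_0}m\Big)\le C_0y_0^2.$$
Letting $y_0\to0$ gives
$$\sum_{\sigma\in S}\theta_\sigma\lambda_\sigma^*\le\frac{r_0}m. \tag{15}$$

Suppose first that $\kappa=0$, and take $k=1$. Every $f_\sigma$ is meromorphic at $x$. Let $T_0$ be the matrix of a basis of all the horizontal sections over $K((z))$, multiplied by a power of $z$. This basis also spans the horizontal sections over $\mathbb C((z))$, as one sees by applying $K$-linear forms $\mathbb C\to K$ to their coefficients. The classical Schwarz lemma then shows that $\lambda_\sigma=1$ is admissible. So (15) gives $r_0=m$.

Suppose now that $\kappa>0$. After adjoining a root of $z$, we may assume that $e=1$ in (5) for $R_1$. The same then holds for each $R_k$, which is a quotient of $R_1^{\otimes k}$ and has slope $\kappa$. The coefficient of $z^{-\kappa}$ in $\omega$ defines a grading of the ring
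$$\widehat R=R\otimes_{K(X)}\overline K((z))=\bigoplus_{c\in\overline K}\widehat R^{\,c},$$
compatible with the subspaces $\widehat R_k$. This ring is a domain by Lemma 5.1 (a).

Let $m(k)=\dim\widehat R_k$ and $r(k)=\dim(\widehat R_k\cap\widehat R^{\,0})$. Choose a non-zero $g\in\widehat R_1\cap\widehat R^{\,c}$ with $c\ne0$. The spaces $g^i(\widehat R_k\cap\widehat R^{\,0})$, for $0\le i\le l$, lie in distinct graded pieces of $\widehat R_{k+l}$. Hence $(l+1)r(k)\le m(k+l)$. Since $m(k)$ is a polynomial for large $k$ and $l$ is arbitrary, $r(k)/m(k)\to0$.

After extending $K$, approximate a basis of $\bigoplus U_\omega$ by a basis of $R_k$. In this basis the system has the form required in Lemma 5.3, with $A(0)$ diagonal and $r_0=r(k)$. So (15) gives
$$\sum_{\sigma\in S}\theta_\sigma\Big(1-\frac{\rho_x(f_\sigma)}\kappa\Big)\le\frac{r(k)}{m(k)}.$$
The left side is independent of $k$ and of the extension of $K$, and its terms are non-negative. Letting $k\to\infty$, we see that they all vanish. ∎

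*Proof of Lemma 5.3:* We use the splitting lemma with its Gevrey estimate [Ba, §3.2]. It provides $T\in GL_m(K[[z]])$, with $T(0)=I$, such that $Y=TZ$ transforms the system into
$$z^{\kappa+1}Z'=\operatorname{diag}(B_1,B_2)Z,\qquad B_1(0)=A_1.$$
At each embedding, the $i$-th coefficients of $T$, $T^{-1}$ and $B_1$ are $O(C^i\,i!^{1/\kappa})$. The coefficients lie in $K$ because they are the unique solutions of recursive linear equations over $K$. If $r_0=0$, take $T=I$.

Let $T_1,T_2$ be the blocks of columns of $T$, and $U_1,U_2$ the blocks of rows of $T^{-1}$. The projector $T_2U_2$ is horizontal, so its entries are holonomic. Let $T_0$ consist of its last $r_0$ columns. Then $T_0$ equals $T_2$ times an element of $GL_{r_0}(K[[z]])$. Hence it is a formal condition, and it imposes the same congruences as $T_2$.

Write $\rho=\rho_{x_0,\sigma}$ and $\epsilon=N^{-1/\rho}$. We may assume $\rho<\kappa$. Then
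$$\tau:=N^{1/\kappa}\epsilon=\epsilon^{1-\rho/\kappa}$$
tends to zero. A tilde denotes truncation below degree $n_0$; note that $n_0\le N$. For a small fixed $c_1$, the matrices $\tilde T_1$, $\tilde U_1$, $z\tilde U_1'$, $\tilde B_1$ and $\tilde B_1^{-1}$ are bounded on the disc $|z|\le c_1N^{-1/\kappa}$, independently of $N$.

The matrix
$$\mathcal E=z^{\kappa+1}\tilde U_1'+\tilde U_1A-\tilde B_1\tilde U_1$$
is bounded on this disc and vanishes to order $n_0$. By the Schwarz lemma, $\|\mathcal E\|\le e^{O(N)}\tau^{n_0}$ for $|z|\le2\epsilon$. The vector $g=\tilde U_1f_\sigma$ satisfies
$$g=\tilde B_1^{-1}\big(z^{\kappa+1}g'-\mathcal Ef_\sigma\big).$$

Let $G_i$ be the maximum of $\|g\|$ on the annulus $\big||z|-\epsilon\big|\le\frac\epsilon2(1-i/n_0)$. Then $G_0\le e^{O(N)}$. Cauchy's inequality gives
$$G_{i+1}\le Cn_0\epsilon^\kappa G_i+e^{O(N)}\tau^{n_0}\le C\tau G_i+e^{O(N)}\tau^{n_0}.$$
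Since $C\tau\le1/2$ for large $N$, iteration yields $\|g\|\le e^{O(N)}\tau^{n_0}$ on $|z|=\epsilon$.

Finally let $\mu$ be bounded by 1, with $\mu T_2\equiv0\bmod z^{n_0}$. As $T_1U_1+T_2U_2=I$, the row $\mu-\mu\tilde T_1\tilde U_1$ vanishes to order $n_0$. It is bounded on the disc above. Writing
$$\mu f_\sigma=\mu\tilde T_1g+(\mu-\mu\tilde T_1\tilde U_1)f_\sigma$$
and using the Schwarz lemma again, we get $|\mu f_\sigma|\le e^{O(N)}\tau^{n_0}$ on $|z|=\epsilon$. ∎

## 6 Correspondences and torsion

Put
$$D=\sum_{x\notin P}\kappa_x(R_1)\,x,\qquad a=|S|.$$
This $\mathbb Q$-divisor is defined over $K$. By Theorem 5.2 it gives the local orders of every $f_\sigma$. By Lemma 5.1 (b),
$$\deg(P/\alpha)=\deg\big((d/a)D\big)>0. \tag{16}$$
So $P/\alpha=\beta P_0$ and $(d/a)D=\beta D_0$, where $\beta>0$ is real and $P_0,D_0$ are disjoint effective integral divisors of the same degree.

**6.1 Theorem.** *The class of $P_0-D_0$ is torsion.*

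We deduce this from a purely geometric lemma. The maximum and minimum of two divisors are taken coefficient by coefficient.

**6.2 Lemma.** *Let $P_0,D_0$ be disjoint effective divisors of the same degree on $X_{\overline K}$, such that $P_0-D_0$ has infinite order. Let $B\subset X(\overline K)$ be finite, and let $c$ be a positive integer. There are a smooth connected projective curve $X'$ and non-constant maps $\pi_1,\pi_2:X'\to X$ with the following properties. Put*
$$P'=\min_i\pi_i^*P_0,\qquad D'=\max_i\pi_i^*D_0,\qquad\Gamma=\{q:\pi_1(q)=\pi_2(q)\notin B\}.$$

*(a) The set $\Gamma$ is finite, and $|\Gamma|>c\,(\deg D'-\deg P')$.*

*(b) $P'\ne0$, and some point $q'$ has $\pi_1(q')\notin B$ and $\pi_2(q')\in D_0$.*

*Proof of Theorem 6.1:* Suppose that the class has infinite order. Let $h$ be the column formed by a basis of $R_1$, and let $m$ be its length. Let $B$ contain $P$, $D$ and the poles of the system satisfied by $h$. Apply the lemma with $c>\beta m^2$. Extend $K$ so that $X'$, the maps, and the points of $P'$ and $\Gamma$ are defined over it. This leaves $a/d$ unchanged.

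Let $M'$ be the $K(X')$-span of the entries of $\pi_1^*h$ and $\pi_2^*h$, and let $m'$ be its rank. The relations between these entries can be read from the formal expansions at any point of $P'$, so they do not depend on $\sigma$. Thus $M'$ is a quotient of $\pi_1^*R_1\oplus\pi_2^*R_1$, and it has a free global horizontal section for each $\sigma\in S$. For these sections $1/\Theta=\beta\deg D'$.

The entries of $\pi_1^*h$ are independent by Lemma 5.1 (a). They are holomorphic at $q'$, where $\pi_2^*h$ has positive order. Hence $m'>m$.

We apply Theorem 4.1 to $M'$ at two kinds of points.

- At a point $q$ of $P'$, let $W_q$ be the line given by $(\pi_1^*h,\pi_2^*h)$. By Lemma 2.1 (b) we may take $1/\alpha_q=\beta\operatorname{mult}_qP'$.
- At $q\in\Gamma$, let $W_q$ consist of the formal horizontal sections of $M'$ whose two components take the same value at $q$. Its complexification contains the global sections. Here $r_q\le m$, and $\alpha_q=1$ by Lemma 2.1 (d).

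We obtain
$$\beta\deg P'\Big(1-\frac1{m'}\Big)+|\Gamma|\Big(\frac1m-\frac1{m'}\Big)\le\beta\deg D'\Big(1-\frac1{m'}\Big).$$
Since $(m'-1)/(m'-m)\le m$, this gives $0\le|\Gamma|\le\beta m^2(\deg D'-\deg P')$. That contradicts (a). ∎

*Proof of Lemma 6.2:* Let $Z\to X\times X$ be a composition of blow-ups which makes the ideals of the finite subschemes $P_0\times P_0$ and $D_0\times D_0$ invertible. Let $\pi_1,\pi_2:Z\to X$ be the projections. Then
$$\pi_i^*P_0=P_i+P_{12},\qquad\pi_i^*D_0=D_i+D_{12}.$$
All these divisors are effective. The divisors $P_{12}$ and $D_{12}$ are exceptional and non-zero, and $P_1\cap P_2=D_1\cap D_2=\emptyset$. Put
$$F=D_1+D_2+D_{12}-P_{12},\qquad F_1=P_1+D_2,\qquad F_2=P_2+D_1.$$

Because $\deg P_0=\deg D_0$, we have numerical equivalences $F\equiv F_1\equiv F_2$. The non-zero effective divisors $F_1$ and $F_2$ are disjoint. Hence $F$ is nef, $F\not\equiv0$, and $F^2=0$. By the Hodge index theorem,
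$$G\cdot F=0\ \text{ and }\ G^2\ge0\quad\Longrightarrow\quad G\text{ is numerically a multiple of }F. \tag{17}$$

Let $\Delta$ be the strict transform of the diagonal. The restrictions of $P_1$ and $P_2$ to $\Delta$ are equal and disjoint, hence zero. The same holds for $D_1$ and $D_2$. So $\Delta$ is disjoint from $F_1+F_2$.

We claim that $cF-\Delta$ is not pseudo-effective. Otherwise the Zariski–Fujita decomposition [Fu] writes it as $G_++G_-$, where $G_+$ is a nef $\mathbb Q$-divisor and $G_-$ an effective one. Intersecting with $F$ gives $F\cdot G_+=F\cdot G_-=0$. By (17), $G_+$ is numerically a multiple of $F$. Therefore so is the effective divisor $G=\Delta+G_-$.

Every component of $G$ has intersection zero with $F$. So it is either contained in $F_1+F_2$ or disjoint from it. Let $G_0$ be the part of $G$ which is disjoint from $F_1+F_2$. It contains $\Delta$, and $G_0^2=G_0\cdot G=0$. By (17), $G_0\equiv c'F$ with $c'>0$.

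Let $\eta=P_0-D_0$. The pushforward of $G_0$ to $X\times X$ is numerically a combination of fibres, so this correspondence acts as zero on $\operatorname{Pic}^0(X)\otimes\mathbb Q$. On the other hand $\pi_1^*\eta-\pi_2^*\eta=F_1-F_2$ is disjoint from $G_0$. In $\operatorname{Pic}^0(X)\otimes\mathbb Q$ we thus have
$$0=\pi_{2*}(G_0\cdot\pi_1^*\eta)=\pi_{2*}(G_0\cdot\pi_2^*\eta)=c'\deg(D_0)\,\eta.$$
This contradicts the hypothesis and proves the claim.

The nef and pseudo-effective cones of a surface are dual. So there is a very ample divisor $\mathcal H$ with $\mathcal H\cdot\Delta>c\,\mathcal H\cdot F$. Let $X'$ be a general member of $|\mathcal H|$. By Bertini's theorem it is smooth and connected, and it meets $\Delta$ transversally away from the points above $B$. It avoids the finitely many points where $\Delta$ meets the exceptional curves. We may enlarge $B$ at the outset so that it contains $P_0$ and $D_0$; then $|\Gamma|=\mathcal H\cdot\Delta$.

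The divisors $P'$ and $D'$ are the restrictions of $P_{12}$ and $D_1+D_2+D_{12}$. Hence $\deg D'-\deg P'=\mathcal H\cdot F$, which gives (a). Being very ample and general, $X'$ meets the fibres of both projections and meets $P_{12}$. It also meets the strict transform of $X\times D_0$ at points with $\pi_1\notin B$. So the $\pi_i$ are non-constant and (b) holds. ∎

## 7 Proof of the main theorem

*Proof of Theorem 1.4:* By Theorem 6.1 and Hilbert's Theorem 90, there are positive integers $l,n$ and $\phi\in K(X)$ with
$$\operatorname{div}\phi=lP-nD.$$
By (16), $l\alpha=an/d$. We view $K(X)$ as an extension of $K(t)$, with $t=\phi$, and push $R_1$ down to the line.

For $h\in R_1$, let $\operatorname{Tr}h\in K((t))$ be the sum of the local traces of its expansions at the $p_j$. At $p_j$ we can write $\phi=c_jw^{le_j}$, where $c_j\in K^*$ and $w\in K[[z]]$ is an algebraic local parameter. The local trace of $\sum a_iw^i$ is
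$$le_j\sum_ia_{le_ji}\,(t/c_j)^i.$$
By Lemma 2.1 (b) and (c), $\operatorname{Tr}h$ has type $l\alpha$.

For $\sigma\in S$, this series is the expansion of $\sum_{\phi(x)=t}h_\sigma(x)$. That function is meromorphic on $\mathbb C$, with finitely many poles. Its order at infinity is at most $1/n$, because $\phi$ has a pole of order $n\kappa_x(R_1)$ at each point $x$ of $D$.

The set $M_1=\operatorname{Tr}R_1$ is a finite dimensional $K(t)$-space. It contains 1 and is stable under $\mathrm d/\mathrm dt$. If $(b_i)$ and $(b_i^*)$ are dual bases of $K(X)$ over $K(t)$ for the trace form, then
$$h=\sum_ib_i^*\cdot\operatorname{Tr}(b_ih)(\phi)\qquad(h\in R_1). \tag{18}$$
In particular $M_1\ne K(t)$. Let $F=(F_1,\dots,F_k)$ be a basis of $M_1$, viewed as a column. Since $an/d=l\alpha$, it is a transcendental horizontal $E$-section on $\mathbb P^1$, of type $l\alpha$ with respect to the point $0$, with the same set $S$.

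Apply Theorem 5.2 to $F$. It shows that $M_1$ is trivial at every point other than $0$ and $\infty$. It also shows that $\rho(F_\sigma)=\kappa:=\kappa_\infty(M_1)$ for $\sigma\in S$. Lemma 5.1 (b) gives $a/(d\kappa)=l\alpha$, so $\kappa=1/n$.

Now let $\tau$ be any embedding. The series $\tau(F)$ converges near $0$, and all solutions of its system are meromorphic at each point of $\mathbb C^*$. So it extends meromorphically to $\mathbb C$, with finitely many poles and order at most $\kappa$. Thus $F$ is also an $E$-section when $S$ is replaced by the set of all embeddings. Lemma 5.1 (b) now gives $n\le l\alpha=an/d$. Hence $a=d$ and $\alpha=n/l$. This proves (i), (ii) and (iii).

Multiply $F$ by a polynomial in $K[t]$ so that all its conjugates become entire. Each $F_i(z^n)=\sum a_jz^j/j!$ is holonomic and of type 1, so the common denominator of $a_0,\dots,a_j$ is at most $j!^{o(1)}$. All its conjugates are entire of order at most 1, so the conjugates of $a_j$ are at most $j!^{o(1)}$. It is therefore an $E$-function. Applying (18) to the coordinates of $f$ gives (iv). ∎

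*Proof of Corollary 1.5:* The monomials in question are the coordinates of a horizontal $E$-section of a sum of symmetric powers of $E$. It therefore suffices to lift homogeneous linear relations. We may assume that $q\in X(K)$ and that the relation has coefficients in $K$.

Suppose that $f$ is transcendental, and keep the notation of the last proof. The support of $D$ consists of poles of $\nabla$, so $t_0=\phi(q)$ is neither $0$ nor $\infty$. As $M_1$ is trivial at $t_0$, it has a fundamental matrix $\Psi$ over $K((t-t_0))$. Approximating $\Psi^{-1}$ by a rational matrix, we can choose the basis $F$ so that its system has no pole at $t_0$. The polynomial used to make $F$ entire can then be taken non-zero at $t_0$.

By Lemma 5.1 (a), the $F_i(z^n)$ are linearly independent over $\overline{\mathbb Q}(z)$, and the $F_i(\phi)$ are linearly independent over $K(X)$. Theorem 1.1, applied at an $n$-th root of $t_0$, shows that the numbers $F_i(t_0)$ are linearly independent over $\overline{\mathbb Q}$.

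Write $h=G\cdot F(\phi)$, where $G$ is a matrix over $K(X)$. If $f$ is rational, we can do the same with $F=1$. Since the $F_i(\phi)$ are independent, $G$ is a horizontal morphism between two connections with no pole at $q$. So $G$ is regular and of constant rank near $q$.

If a constant row $\mu_0$ satisfies $\mu_0h(q)=0$, then $\mu_0G(q)=0$. By constancy of the rank, $\mu_0$ extends to a row $\mu$ over $\mathcal O_{X,q}$ with $\mu G=0$. Then $\mu h=0$, as required.

Conversely, the functional relations of degree at most $k$ specialize to a space of numerical relations of the same dimension. Hence the two algebras have the same Hilbert function, and so the same transcendence degree. ∎

*Proof of Corollary 1.6:* Here $l=n$, so $z=\phi^{1/n}$ is a local parameter at each $p_j$. The module $M_1\otimes_{K(t)}\overline K((z))$ is a quotient of $R_1\otimes_{K(t)}\overline K((z))$. The latter is a direct sum of completions of $R_1$ at the $p_j$. These are trivial, because $\nabla$ has no pole there.

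So the pullback of $M_1$ by $t=z^n$ is trivial at every finite point and has slope 1 at infinity. The minimal monic equation of $F_i(z^n)$ therefore has rational coefficients bounded at infinity, and all its solutions are meromorphic on $\mathbb C$. By Halphen's theorem [In, §15.5], the solutions of such an equation are sums $\sum_\lambda g_\lambda(z)e^{\lambda z}$ with $g_\lambda\in\mathbb C(z)$.

This expression is unique, and $F_i(z^n)$ has algebraic coefficients. So the $\lambda$ and the $g_\lambda$ have finite orbits under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$, and are defined over $\overline{\mathbb Q}$. Substituting in (2) gives the result. ∎
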